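\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ca}{\overline{\mathfrak a_+}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\Sp}{\operatorname{Sp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Heat equation on homogeneous vector bundles]{$L^p$-asymptotic behaviour of the heat equation on homogeneous vector bundles over symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
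\maketitle

\begin{abstract}
We study the heat equation on an arbitrary homogeneous vector bundle over a Riemannian symmetric space of noncompact type, for instance on differential forms. For $1\le p<2$ outside a finite set, we show that solutions split in $L^p$ into finitely many Gaussian waves. Each wave comes from the discrete series of a Levi subgroup, travels along a face of the Weyl chamber and carries its own mass. This gives the exact asymptotics of the $L^p$ norm of the heat kernel. For the remaining exponents we find this norm up to powers of $t$. We also determine the $L^p$-spectrum of the Laplacian for every $p\in[1,\infty]$.
\end{abstract}

\section{Introduction and main results}

On $\R^n$, a solution of the heat equation with integrable datum is asymptotic, in every $L^p$ norm, to its mass times the Gaussian \cite{Va1}. Let $X=G/K$ be a Riemannian symmetric space of noncompact type and rank $\ell$, and put $\gamma_p=2/p-1$. (Notation is explained in Section \ref{prelim}.) For $1\le p<2$, Anker and Ji \cite{AJ} showed that the scalar heat kernel satisfies
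\begin{equation}\label{AJ}
\|h_t\|_p\asymp t^{-\frac{\ell}{2p'}}e^{-\frac4{pp'}|\rho|^2t},\qquad t\ge1,
\end{equation}
and that this norm is concentrated near the point $2t\gamma_p\rho$ of the Weyl chamber. Extending the case $p=1$ of \cite{Va2,APZ}, Naik, Ray and Sarkar \cite{NRS} proved that
\begin{equation}\label{NRS}
\lim_{t\to\infty}\|h_t\|_p^{-1}\|f*h_t-\widehat f(i\gamma_p\rho)h_t\|_p=0
\end{equation}
for $K$-biinvariant $f$, where $\widehat f$ is the spherical transform. For $p\ge2$ their constant is $\widehat f(0)$. Papageorgiou \cite{Pa} treated non-invariant data by replacing the constant with a function. Rates of convergence on hyperbolic spaces are given in \cite{CGM}.

These results concern functions. We take up the same problem for differential forms, spinors and tensors. Let $\tau$ be any finite dimensional unitary representation of $K$, and let $\Omega$ be the Casimir operator acting on sections of the associated bundle. On forms, $-\Omega$ is the Hodge Laplacian. For irreducible $\tau$ it differs from the Bochner Laplacian by a constant. From now on $h_t$ is the matrix valued kernel of $e^{t\Omega}$. We shall see that the exponential rate in \eqref{AJ}, the power of $t$, the place of concentration and the existence of a constant as in \eqref{NRS} can all change.

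Let $S$ be the set of simple roots. A subset $I\subset S$ defines a parabolic subgroup $M_IA_IN_I$. We write $H_I$ for the projection of $H\in\fa$ on the Lie algebra $\fa_I$ of $A_I$, and $\ell_I=\dim\fa_I$. Let $\E_I$ be the set of $L^2$-eigenvalues of the Casimir operator of $M_I$ on the bundle defined by $\tau|_{K\cap M_I}$. This finite set consists of the Casimir eigenvalues of those discrete series of $M_I$ which share a $(K\cap M_I)$-type with $\tau$. Put $\mu_I=\max\E_I$, with $\max\emptyset=-\infty$, and
\begin{equation}\label{Lambda}
\La(\la)=\max_{I\subset S}\big\{\mu_I-|\rho_I|^2+|\la_I|^2\big\},\qquad\la\in\fa .
\end{equation}
The exponent which replaces the one in \eqref{AJ} is
\[
\La_p=\La(\gamma_p\rho)=\max_{I\subset S}\Big\{\mu_I-\frac4{pp'}|\rho_I|^2\Big\}.
\]
Let $\D(\la)$ be the set of those $I$ which attain the maximum in \eqref{Lambda}. We call $\la\in\fa_+$ \emph{resonant} if one member of $\D(\la)$ strictly contains another. We call $p\in[1,2)$ resonant if $\gamma_p\rho$ is resonant. Since $|\rho_J|>|\rho_I|$ for $J\subsetneq I$, there are only finitely many resonant $p$.

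Let $\la\in\fa_+$ be non-resonant and $I\in\D(\la)$. Denote by $\V_I$ the finite dimensional space of $\tau$-spherical $L^2$-eigenfunctions on $M_I$ with eigenvalue $\mu_I$, and by $\Pi_I\in\V_I$ the kernel of the corresponding spectral projection. We shall prove that there is exactly one $\psi_I\in\V_I$ for which the function
\begin{equation}\label{Psi}
\Psi_I(kme^Yn)=\tau(k)\psi_I(m)e^{-\ip{\la+\rho}{Y}},\quad k\in K,\ m\in M_I,\ Y\in\fa_I,\ n\in N_I,
\end{equation}
satisfies
\begin{equation}\label{cfun}
\int_{\overline N_I}\Psi_I(\bar nm)\,d\bar n=\Pi_I(m),\qquad m\in M_I .
\end{equation}
In other words, $\psi_I$ is obtained from $\Pi_I$ by inverting Harish-Chandra's $\mathsf c$-function. Finally, let $\Gamma^I_t(Y)=(4\pi t)^{-\ell_I/2}e^{-|Y|^2/4t}$ be the heat kernel of $\fa_I$.

\begin{thm}\label{main}
Let $f$ be a continuous compactly supported section.
\begin{enumerate}
\item[(a)] For every $p\in[1,2)$ there is $N$ such that
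\[
t^{-N}e^{t\La_p}\lesssim\|h_t\|_p\lesssim t^Ne^{t\La_p},\qquad t\ge1 .
\]
\item[(b)] Let $p\in[1,2)$ be non-resonant, $\la=\gamma_p\rho$ and $\ell(p)=\min_{I\in\D(\la)}\ell_I$. There is $C_p>0$ such that
\[
\|h_t\|_p\sim C_p\,t^{-\frac{\ell(p)}{2p'}}e^{t\La_p},\qquad t\to\infty .
\]
Moreover $\|h_t\|_p^{-1}\|f*h_t-U_t\|_p=O(t^{-1/2})$, where, for $H\in\fa_+$,
\[
U_t(k_1e^Hk_2)=e^{t\La_p}\sum_{I\in\D(\la)}\Gamma^I_t(H_I-2t\la_I)\,(f*\Psi_I)(k_1e^H)\,\tau(k_2).
\]
\item[(c)] There are $\beta\ge0$ and a nonzero $\tau$-spherical function $\Psi$ such that
\[
t^\beta e^{-t\La_2}f*h_t\to f*\Psi\quad\text{in $L^p$, }\ 2<p\le\infty,
\]
and $(2t)^\beta e^{-2t\La_2}\|f*h_t\|_2^2\to\ip{f*\Psi}{f}$.
\end{enumerate}
\end{thm}

Part (b) is the main assertion. It follows from a pointwise formula, Theorem \ref{point}, valid for every non-resonant $\la\in\fa_+$. Part (c) is a routine consequence of the Plancherel theorem, included to cover all $p$. Our second result is the following.

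\begin{thm}\label{spec}
For every $p\in[1,\infty]$, the spectrum of $\Omega$ on $L^p$ sections is
\[
\E_S\ \cup\ \bigcup_{I\ne S}\ \bigcup_{\mu\in\E_I}\Big\{\mu-|\rho_I|^2+w^2:\ w\in\C,\ |\Re w|\le|\gamma_p|\,|\rho_I|\Big\}.
\]
\end{thm}

\begin{rem}
If $\tau$ is trivial, then $\E_\emptyset=\{0\}$ and all other $\E_I$ are empty. No $p$ is resonant, and $f*\Psi_\emptyset=\widehat f(i\gamma_p\rho)\Psi_\emptyset$ for $K$-biinvariant $f$. So Theorem \ref{main}(b) contains \eqref{AJ}, and \eqref{NRS} for compactly supported data. In general the $I$-th wave stays at bounded distance from the face $\fa_I$ and has mass $f*\Psi_I$. For $1$-forms on $SL(3,\R)/SO(3)$ there are two waves, one along each wall, and \eqref{NRS} fails for every choice of the constant (Section \ref{ex}).
\end{rem}

\begin{rem}
Suppose that the Hodge Laplacian on $k$-forms is invertible on $L^2$. By Theorem \ref{spec}, it is invertible on $L^p$ if and only if $\mu_I<\frac4{pp'}|\rho_I|^2$ for all $I\ne S$.
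\end{rem}

\begin{rem}
For the finitely many resonant $p$ we do not determine the exact power of $t$. Nor do we obtain pointwise lower bounds at all velocities.
\end{rem}

We now describe earlier work on bundles. Upper bounds for $h_t$ were given by Carron \cite{Car} and by Lohou\'e and Mehdi \cite{LM}. The large time behaviour of the trace of $h_t(e)$ was found by Olbrich \cite{Ol} for forms, and by Shen, Song and Tang \cite{SST} for general $\tau$. These results belong to the $L^2$ regime of Theorem \ref{main}(c). In his work on the Ricci flow, Bamler \cite{Ba} bounded $\|h_t\|_1$ from above and below. Theorem \ref{main}(a) shows that its exponential rate is always $\max_I\mu_I$. Theorem \ref{spec} was known for functions (see Taylor \cite{Ta}) and for forms on real hyperbolic spaces (Charalambous and Lu \cite{CL}). To our knowledge, neither Theorem \ref{main}(a), (b) nor Theorem \ref{spec} was known for general bundles in higher rank.

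The scalar proofs shift the contour in the spherical inversion formula. For bundles this shift crosses poles of a matrix $\mathsf c$-function, and $h_t$ has no positivity. We work instead in physical space. Far out along a face of the chamber, $\Omega$ is exponentially close to the Casimir operator of a Levi subgroup. This observation underlies Harish-Chandra's theory of the constant term \cite{HC1}, and its analogy with the $N$-body problem was developed by Mazzeo and Vasy \cite{MV}. From the $N$-body theory we borrow limits at infinity (see \cite{LS}) and nonlinear exponential weights \cite{Ag}. The use of spherical functions as $L^{p'}$-eigenfunctions follows \cite{Ta}.

Section \ref{prelim} contains the preliminaries. Upper bounds for $h_t$ are proved in Section \ref{upper} and pointwise asymptotics in Section \ref{asy}. The two theorems are deduced in Section \ref{proofs}, and Section \ref{ex} gives examples.

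\section{Preliminaries}\label{prelim}

\subsection{Basic notation}
The letters $c,C,N$ denote positive constants which may change from line to line. The symbols $\lesssim$, $\asymp$ and $\sim$ have their usual meaning, and $p'$ is the exponent conjugate to $p$. Matrices and row vectors carry the Hilbert--Schmidt norm $|\cdot|$.

\subsection{Symmetric space and Levi subgroups}
We refer to \cite{GV,He} for this material. The group $G$ is connected, noncompact and semisimple with finite centre, and $K$ is a maximal compact subgroup with Cartan involution $\theta$. A positive multiple of the Killing form defines the metric and the Casimir element $\Omega$, and identifies $\fa$ with its dual. We write $\fa_+$ for the positive chamber and $\rho$ for the half sum of the positive roots with multiplicities. If $g\in Ke^HK$ with $H\in\ca$, we put $g^+=H$ and $|g|=|H|$. Then $|(xgy)^+-g^+|\le|x|+|y|$. The density of Haar measure in these coordinates is
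\[
J(H)=C\prod_{\alpha>0}(\sinh\ip\alpha H)^{m_\alpha}\lesssim e^{2\ip\rho H}.
\]

For $I\subset S$, the space $\fa_I$ is the orthogonal complement of $I$, and $H^I=H-H_I$. Put $L_I=M_IA_I$, $K_I=K\cap M_I$ and $\overline N_I=\theta N_I$. Thus $M_S=G$ and $M_\emptyset$ is compact. For $l=me^Y\in L_I$, let $m^+$ be the Cartan projection in $M_I$, and put
\[
l^+=m^++Y,\qquad d_I(l)=\min_{\alpha\in S\setminus I}\ip\alpha{l^+}\qquad(d_S=+\infty).
\]
If $d_I(l)\ge0$, then $l^+$ is also the Cartan projection of $l$ in $G$. We normalize $d\bar n$ so that $dg=e^{2\ip\rho Y}d\bar n\,dm\,dY\,dk$ for $g=\bar nme^Yk$.

Let $\la\in\fa_+$. Then $\la^I$ is a combination of the roots in $I$ with positive coefficients, and
\begin{equation}\label{roots}
\ip\alpha{\la_I}>0\ \ (\alpha\in S\setminus I),\qquad|\la_J|>|\la_I|\ \ (J\subsetneq I).
\end{equation}
Also $\ip\la{m^+}\ge c|m|$ on $M_I$. Hence $e^{-\ip{\la+\rho}{m^+}+\delta|m|}$ lies in $L^2(M_I)$ for small $\delta>0$. If $g\in Ke^{\mathsf H(g)}N_\emptyset$ is the Iwasawa decomposition, then
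\begin{equation}\label{GK}
\ip\la{\mathsf H(g)}\le\ip\la{g^+},\qquad\int_{\overline N_I}e^{-\ip{\la+\rho}{\mathsf H(\bar n)}}d\bar n<\infty .
\end{equation}
We use real parameters for spherical functions, so that $\varphi_\la(g)=\int_Ke^{\ip{\la-\rho}{\mathsf H(gk)}}dk$. For $\la,H\in\ca$,
\begin{equation}\label{sph}
\varphi_\la(e^H)\lesssim(1+|H|)^Ne^{\ip{\la-\rho}H}.
\end{equation}
By Herz's criterion \cite{Her}, right convolution by a $K$-biinvariant function $F\ge0$ has norm $\int F\varphi_{\gamma_p\rho}$ on $L^p(X)$, $1\le p\le2$.

\subsection{Homogeneous vector bundles}
A section is a row vector valued function with $u(gk)=u(g)\tau(k)$. A matrix valued function $F$ is $\tau$-spherical if $F(k_1gk_2)=\tau(k_1)F(g)\tau(k_2)$. Its rows are then sections and $|F|$ is $K$-biinvariant. The same terms are used on $M_I$ and $L_I$, with $K_I$ in place of $K$. We write $\Omega_I$ for the Casimir operator of $M_I$ and $h_t^{M_I}$ for its heat kernel.

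We have $e^{t\Omega}u=u*h_t$, where $h_t$ is $\tau$-spherical and $h_t(g^{-1})=h_t(g)^*$. As $\Omega$ is biinvariant, $F*h_t=h_t*F$ for $\tau$-spherical $F$. By Kato's inequality \cite{HSU}, $|h_t|$ is at most $Ce^{Ct}$ times the scalar heat kernel. In particular, for every $A$, the integral $\int|h_t|e^{A|g|}dg$ is bounded for $t\le1$, and $h_t$ decays faster than every exponential. For smooth $F$, let $F^\sharp(g)$ be the norm at $g$ of the collection of its left invariant derivatives of order at most two. Interior parabolic estimates give
\begin{equation}\label{para}
h_t^\sharp(g)\lesssim\sup\{|h_s(gx)|:\ t-\tfrac12\le s\le t,\ |x|\le1\},\qquad t\ge1 .
\end{equation}
On $L^p$ we give $\Omega$ its maximal domain. The operators on $L^p$ and $L^{p'}$ are then adjoint to each other.

For a function $u$ on $G$ put $u^I(me^Y)=e^{\ip\rho Y}u(me^Y)$. Let $\Omega^I=\Omega_I+\Delta_Y-|\rho_I|^2$. Its heat kernel on $L_I$ is
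\[
H^I_t(me^Y)=e^{-t|\rho_I|^2}h_t^{M_I}(m)\Gamma_t^I(Y).
\]
The next lemma is classical \cite{HC1}.

\begin{lemma}\label{const}
\begin{enumerate}
\item[(a)] If $u$ is a left $\overline N_I$-invariant section of exponential growth, then $(u*h_t)^I=u^I*H_t^I$. Equivalently,
\begin{equation}\label{abel}
e^{\ip\rho Y}\int_{\overline N_I}h_t(\bar nme^Y)\,d\bar n=H^I_t(me^Y).
\end{equation}
\item[(b)] If $F$ is smooth and $\tau$-spherical, $l=me^Y$ and $d_I(l)\ge0$, then
\[
|(\Omega F)^I(l)-\Omega^IF^I(l)|\lesssim e^{\ip\rho Y-d_I(l)}F^\sharp(l).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take an orthonormal basis of root vectors $E_j$ in the Lie algebra of $N_I$, and put $\bar E_j=-\theta E_j$. Then $\Omega=\Omega_I+\Delta_Y+2\partial_{\rho_I}+2\sum\bar E_jE_j$. On a left $\overline N_I$-invariant $u$, the last sum vanishes at points of $L_I$. So $(\Omega u)^I=\Omega^Iu^I$, and (a) follows from uniqueness for the heat equation.

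For (b) we may assume that $l=e^H$ with $H\in\ca$. Let $\alpha$ be the root of $E_j$. The element $Z_j=\bar E_j-E_j$ lies in the Lie algebra of $K$, and $\bar E_j=e^{-\ip\alpha H}\mathrm{Ad}(e^{-H})Z_j+e^{-2\ip\alpha H}E_j$. Hence
\[
\bar E_jE_jF(e^H)=e^{-\ip\alpha H}\tau(Z_j)E_jF(e^H)+e^{-2\ip\alpha H}E_j^2F(e^H).
\]
Since $\ip\alpha H\ge d_I(l)$, this proves (b).
\end{proof}

\subsection{The Plancherel theorem}\label{plan}
We use the following results of Harish-Chandra \cite{HC3}; see \cite{Cam} for the language of bundles. They hold for $G$ and for each $M_I$.

Only finitely many discrete series $\sigma$ of $M_I$ occur in the $L^2$ sections over $M_I/K_I$. They exhaust the eigenspaces of $\Omega_I$, and the $\tau$-spherical $L^2$-eigenfunctions span a finite dimensional space. Let $\mu_\sigma$ be the Casimir eigenvalue of $\sigma$, and $\Pi_\sigma$ the kernel of the projection on its isotypic component. Then $\operatorname{tr}\Pi_\sigma(e)>0$, and $|\Pi_\sigma|$ is bounded by a multiple of the function $\varphi_0$ of $M_I$. For $\zeta\in\fa_I\otimes\C$, put $u(\bar nme^Yk)=e^{\ip{\zeta-\rho}Y}\Pi_\sigma(m)\tau(k)$. The Eisenstein integral $E_{\sigma,\zeta}(g)=\int_K\tau(k)^{-1}u(kg)\,dk$ satisfies
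\begin{equation}\label{eis}
\begin{gathered}
\Omega E_{\sigma,\zeta}=\big(\mu_\sigma-|\rho_I|^2+\ip\zeta\zeta\big)E_{\sigma,\zeta},\\
|E_{\sigma,\zeta}|\lesssim\varphi_{\Re\zeta},\qquad\operatorname{tr}E_{\sigma,\zeta}(e)=\operatorname{tr}\Pi_\sigma(e).
\end{gathered}
\end{equation}
There are real analytic functions $q_\sigma\ge0$ of polynomial growth, not identically zero, such that
\begin{equation}\label{inv}
h_t=\sum_{I,\sigma}\int_{\fa_I}e^{t(\mu_\sigma-|\rho_I|^2-|\xi|^2)}E_{\sigma,i\xi}\,q_\sigma(\xi)\,d\xi .
\end{equation}
The $L^2$-spectrum of $\Omega_I$ is
\begin{equation}\label{L2}
\Sp\Omega_I=\E_I\cup\bigcup_{J\subsetneq I}\big(\E_J-|\rho_J|^2+|\rho_I|^2+(-\infty,0]\big).
\end{equation}
Put $s_I=\max\Sp\Omega_I$. By \eqref{roots} and \eqref{L2}, for $\la\in\fa_+$,
\begin{equation}\label{gap}
s_I-|\rho_I|^2+|\la_I|^2\le\La(\la),\quad\text{with equality if and only if }I\in\D(\la).
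\end{equation}
In the case of equality, $s_I=\mu_I$ is an isolated point of $\Sp\Omega_I$.

\section{Upper bounds for the heat kernel}\label{upper}

In this section and the next we fix $\la\in\fa_+$ and write $\La=\La(\la)$, $\D=\D(\la)$ and
\[
\tilde h_t(H)=e^{-t\La+\ip{\la+\rho}H}h_t^\sharp(e^H),\qquad H\in\ca .
\]
For a Lipschitz function $\Phi$ on $\fa$, let $\B_\Phi$ be the Banach space of continuous $\tau$-spherical functions with $\|F\|=\sup_ge^{\Phi(g^+)}|F(g)|<\infty$. The operators $F\mapsto F*h_t$ are bounded on $\B_\Phi$, uniformly for $t\le1$. We first show that approximate eigenvectors produce true eigenfunctions on a Levi subgroup.

\begin{lemma}\label{limit}
Let $\|F_j\|=1$ and $\|F_j*h_t-z_tF_j\|\to0$ for all $t$ in a set $\mathcal T\ni1$, where $z_1\ne0$. Then there are $I\subset S$, points $Y_j\in\fa_I$ and a nonzero continuous $\tau$-spherical function $v$ on $L_I$ such that $v*H_t^I=z_tv$ for $t\in\mathcal T$, and
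\[
|v(l)|\le e^{\ip{\rho_I}{l^+}}\limsup_{j\to\infty}e^{\Phi(Y_j)-\Phi(Y_j+l^+)} .
\]
\end{lemma}

\begin{proof}
Choose $H_j\in\ca$ with $e^{\Phi(H_j)}|F_j(e^{H_j})|\ge\frac12$. After passing to a subsequence, there is $I$ such that $H_j^I$ converges and $\ip\alpha{H_j}\to\infty$ for $\alpha\in S\setminus I$. Put $Y_j=(H_j)_I$ and $u_j(g)=e^{\Phi(Y_j)}F_j(e^{Y_j}g)$.

Then $|u_j(g)|\le e^{C|g|}$, and $u_j-z_1^{-1}u_j*h_1\to0$ locally uniformly. The functions $u_j*h_1$ are locally equicontinuous. So a subsequence of $u_j$ converges locally uniformly to some $u$, and $u*h_t=z_tu$ for $t\in\mathcal T$. The restriction of $u$ to $L_I$ is $\tau$-spherical, and it is nonzero at $\exp(\lim H_j^I)$.

Let $\bar E$ be a vector for a root $-\alpha$ of $\overline N_I$, and put $k_j=\exp\big(e^{-\ip\alpha{Y_j}}(\bar E+\theta\bar E)\big)\in K$. Then $k_j\to e$ and $e^{-Y_j}k_je^{Y_j}\to\exp\bar E$. Since $u_j(e^{-Y_j}k_je^{Y_j}g)=\tau(k_j)u_j(g)$, the limit $u$ is left $\overline N_I$-invariant. By Lemma \ref{const}(a), $v=u^I$ satisfies the required equation. The bound holds because, for fixed $l$ and large $j$, the Cartan projection of $e^{Y_j}l$ in $G$ is $Y_j+l^+$.
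\end{proof}

\begin{proposition}\label{weight}
Let $\phi(H)=\min_{I\in\D}|H^I|$. There is $\delta>0$ such that, for every $\varepsilon>0$,
\[
\tilde h_t(H)\le C_\varepsilon e^{\varepsilon t-\delta\phi(H)},\qquad t\ge1,\ H\in\ca .
\]
The same statement holds with $G$ replaced by any $M_I$.
\end{proposition}

\begin{proof}
Take $\Phi(H)=\ip{\la+\rho}H+\delta\phi(H)$. As $h_1\in\B_\Phi$, it suffices by \eqref{para} to show that $F\mapsto F*h_1$ has spectral radius at most $e^\La$ on $\B_\Phi$.

Let $z\ne0$ be a point of the spectrum with maximal modulus. It is an approximate eigenvalue, so Lemma \ref{limit} gives $I$ and $v\ne0$ with $v*H_1^I=zv$ and
\[
|v(me^Y)|\le e^{-\ip{\la+\rho}{m^+}-\ip\la Y+\delta'(|m|+|Y|)} .
\]
Here we can take $\delta'=\delta$, since $\phi$ is $1$-Lipschitz. If $I\in\D$ we can even take $\delta'=0$, since then $\phi(Y_j)=0$ and $\phi\ge0$. For small $\delta$ it follows that $\|v(\cdot\,e^Y)\|_{L^2(M_I)}\lesssim e^{-\ip\la Y+\delta'|Y|}$. From $z^nv=v*H_n^I$ we get
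\[
|z|^n\|v(\cdot\,e^Y)\|_{2}\lesssim e^{n(s_I-|\rho_I|^2)}\int_{\fa_I}\Gamma^I_n(Y-Y')e^{-\ip\la{Y'}+\delta'|Y'|}dY' .
\]
Letting $n\to\infty$ gives $\log|z|\le s_I-|\rho_I|^2+(|\la_I|+\delta')^2$. By \eqref{gap} this is at most $\La$, both for $I\in\D$ and, if $\delta$ is small, for $I\notin\D$. Only Section \ref{prelim} has been used, so the proof applies to $M_I$ as well.
\end{proof}

We next localize the heat equation near a face. Let $\chi_t$ be a smooth $K_I$-biinvariant cutoff on $L_I$, with bounded derivatives, supported in $\{d_I\ge0\}$. Put
\begin{align}
v_t(m,Y)&=e^{-t\La+\ip{\la+\rho}Y}(\chi_th_t)(me^Y),\label{v}\\
\mathcal L_I&=\Omega_I+\Delta_Y-2\partial_{\la_I}+|\la_I|^2-|\rho_I|^2-\La .\nonumber
\end{align}
By Lemma \ref{const}(b), the error $r_t=(\partial_t-\mathcal L_I)v_t$ satisfies, at $l=me^Y$,
\begin{equation}\label{source}
|r_t(m,Y)|\lesssim e^{-\ip{\la+\rho}{m^+}}\,\tilde h_t(l^+)\big(e^{-d_I(l)}\chi_t+|\partial_t\chi_t|+|\nabla\chi_t|+|\nabla^2\chi_t|\big).
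\end{equation}
By \eqref{gap}, $e^{t\mathcal L_I}$ is a contraction on $L^\infty(\fa_I;L^2(M_I))$. We shall also use an elementary inequality on $M_I$, where $d=\dim M_I/K_I$:
\begin{equation}\label{interp}
\|F\|_\infty\lesssim\varepsilon^{-d}\|F\|_2+\varepsilon\|\nabla F\|_\infty,\qquad0<\varepsilon\le1 .
\end{equation}

\begin{proposition}\label{poly}
There is $N$ such that $\tilde h_t(H)\lesssim t^N$ for $t\ge1$ and $H\in\ca$. There is $A$ such that $\tilde h_t(H)\lesssim e^{-c(t+|H|)}$ if $|H|\ge At$.
\end{proposition}

\begin{proof}
The second assertion follows from Proposition \ref{weight} applied to $\la+\rho$. For the first, let $T\ge3$ and let $Q<\infty$ be the supremum of $\tilde h_t(H)$ over $1\le t\le T$ and $H\in\ca$. Let $Q_I(R)$ be the same supremum restricted to $|H^I|\le R\log T$. We claim that for all $I$ and all $R,j>0$ there are $C,N$, independent of $T$, with
\begin{equation}\label{claim}
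Q_I(R)\le CT^N+CT^{-j}Q .
\end{equation}
As $Q_\emptyset(R)=Q$, the case $I=\emptyset$, $j=1$ proves the proposition.

We use descending induction on $I$. Let $R'>0$, to be chosen below. Smoothing a function of the Lipschitz function $d_I$, we get a cutoff $\chi$, independent of $t$, which vanishes on $\{d_I\le R'\log T\}$ and equals $1$ on $\{d_I\ge R'\log T+3\}$. For $I=S$ we take $\chi=1$. Put
\[
Q'=\max_{\alpha\in S\setminus I}Q_{I\cup\{\alpha\}}(R_1),
\]
with $R_1$ large in terms of $R$ and $R'$, and $Q'=0$ if $I=S$.

We estimate $r_t$ in $L^2(M_I)$ by \eqref{source}. The first term contributes $O(T^{-R'}Q)$. The other terms are supported where $\ip\alpha{l^+}\le R'\log T+3$ for some $\alpha\in S\setminus I$. The part $|m|\le C_0R'\log T$ of this set contributes $O(Q')$. The remaining part contributes $O(T^{-R'}Q)$ if $C_0$ is large, because of the factor $e^{-\ip\la{m^+}}$. Duhamel's formula from time $1$ now gives
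\[
\sup_Y\|v_t(\cdot,Y)\|_2\lesssim T(1+Q'+T^{-R'}Q),\qquad1\le t\le T .
\]
The gradient of $v_t$ in $m$ is $O(Q)$, so we can apply \eqref{interp} with $\varepsilon=T^{-j'}$. On $|H^I|\le R\log T+1$ the weight $e^{\ip{\la+\rho}{H^I}}$ is $O(T^{C_1R})$, and the points of this set where $\chi\ne1$ are controlled by $Q'$. For $t\le2$ the function $\tilde h_t$ is bounded, and for $t\geq 2$ we use \eqref{para}. We obtain
\[
Q_I(R)\lesssim T^{C_1R}\big\{T^{j'd+1}(1+Q'+T^{-R'}Q)+T^{-j'}Q\big\}.
\]
Choose first $j'$ and then $R'$ large. Then apply the induction hypothesis to $Q'$ with a large exponent. This proves \eqref{claim}.
\end{proof}

\section{Pointwise asymptotics}\label{asy}

\begin{thm}\label{point}
Let $\la\in\fa_+$ be non-resonant. For each $I\in\D$ there is a unique $\psi_I\in\V_I$ satisfying \eqref{Psi} and \eqref{cfun}. For $t\ge1$, $H\in\ca$ and $y$ in a compact subset of $G$,
\begin{multline}\label{pw}
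e^{\ip{\la+\rho}H}\Big|e^{-t\La}h_t(ye^H)-\sum_{I\in\D}\Gamma_t^I(H_I-2t\la_I)\Psi_I(ye^H)\Big|\\
\lesssim\sum_{I\in\D}t^{-\frac{\ell_I+1}2}e^{-\frac{|H_I-2t\la_I|}{\sqrt t}-c|H^I|}+e^{-c(t+|H|)} .
\end{multline}
\end{thm}

We assume throughout this section that $\la$ is non-resonant. The proof needs two lemmas, the first of which locates the waves.

\begin{lemma}\label{conc}
For every $\eta>0$ there is $c>0$ such that $\tilde h_t(H)\lesssim e^{-c(t+|H|)}$ whenever $t\ge 1$ and $|H-2t\la_I|\ge\eta t$ for all $I\in\D$.
\end{lemma}

\begin{proof}
Let $Z\in\ca$ be different from all the points $2\la_I$, $I\in\D$. By Proposition \ref{poly} and compactness, it is enough to show that $\tilde h_t(tZ')$ decays exponentially in $t$, uniformly for $Z'$ near $Z$.

If $\phi(Z)>0$, this follows from Proposition \ref{weight}. Otherwise $Z\in\fa_I$ for some $I\in\D$. Suppose that $Z$ were a convex combination of the points $2\la_J$, $J\in\D$. Pairing with the roots in $I$ and using \eqref{roots}, we see that every $J$ which occurs contains $I$. Non-resonance forces $J=I$, so $Z=2\la_I$, a contradiction.

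Hence there is $\xi\in\fa$ with $\ip\xi Z>\kappa:=\max_{J\in\D}\ip\xi{2\la_J}$. For small $s>0$ we have $\La(\la+s\xi)=\La+s\kappa+O(s^2)$. Proposition \ref{poly} for $\la+s\xi$ gives
\[
\tilde h_t(tZ')\lesssim t^N\exp\big(t(s\kappa-s\ip\xi{Z'}+O(s^2))\big),
\]
which decays exponentially when $s$ is small.
\end{proof}

\begin{lemma}\label{decay}
Let $I\in\D$. Then $\|e^{-t\mu_I}h_t^{M_I}-\Pi_I\|_\infty\lesssim e^{-ct}$ for $t\ge1$. Every $\psi\in\V_I$ has the form $\Pi_I*F$ with $F$ smooth, compactly supported and $\tau$-spherical, and
\[
\psi^\sharp(m)\lesssim e^{-\ip{\la+\rho}{m^+}-c|m|}.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $\mu_I$ is the top of $\Sp\Omega_I$ and is isolated in it. We apply Proposition \ref{weight} to $M_I$ and $\la^I$. For this group the maximum \eqref{Lambda} equals $\mu_I$. By non-resonance it is attained only at $I$, so $\phi(m^+)=|m|$. Therefore
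\[
|\Pi_I(m)|\le C_\varepsilon e^{\varepsilon t-\ip{\la+\rho}{m^+}-\delta|m|}+Ce^{-ct},\qquad t\ge1 .
\]
Taking $t=1+A|m|$, with $A$ large and then $\varepsilon$ small, we get the stated decay for $|\Pi_I|$. The functions $\Pi_I*F$ are dense in the finite dimensional space $\V_I$, so they fill it. They and their derivatives have the same decay.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{point}}]
We may assume that $t$ is large.

\emph{Step 1: asymptotics on $L_I$.} Fix $I\in\D$. By \eqref{roots} we can choose $\eta>0$ so that, on the set $|l^+-2t\la_I|\le2\eta t$, we have $d_I(l)\ge\eta t$ and $|l^+-2t\la_J|\ge\eta t$ for all $J\ne I$. Let $\chi_t$ be supported in this set, vanish for $t\le1$, and equal $1$ when $t\ge2$ and $|l^+-2t\la_I|\le\eta t$.

We use the coordinate $x=Y-2t\la_I$ in place of $Y$. Since $\La=\mu_I-|\rho_I|^2+|\la_I|^2$, the function \eqref{v} then solves
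\[
\partial_tv_t=(\Omega_I-\mu_I+\Delta_x)v_t+r_t .
\]
By \eqref{source}, Proposition \ref{poly} and Lemma \ref{conc},
\[
\|r_s(\cdot,x)\|_{L^2(M_I)}\lesssim e^{-cs},\qquad r_s(\cdot,x)=0\ \text{ for }|x|>2\eta s .
\]
Let $P$ be the spectral projection of $\Omega_I$ for $\mu_I$. Duhamel's formula and the spectral gap give $\|(1-P)v_t(\cdot,x)\|_2\lesssim e^{-ct}$. The gradient of $(1-P)v_t$ in $m$ is $O(t^N)$, by Proposition \ref{poly} and Lemma \ref{decay}. So \eqref{interp} yields
\begin{equation}\label{perp}
|(1-P)v_t(m,x)|\lesssim e^{-c_1t}\qquad\text{for some }c_1>0 .
\end{equation}
The other component takes its values in $\V_I$:
\[
Pv_t(\cdot,x)=\int_0^t\!\!\int_{\fa_I}\Gamma^I_{t-s}(x-x')\,Pr_s(\cdot,x')\,dx'\,ds .
\]
We define $\psi_I=\int_0^\infty\!\int_{\fa_I}Pr_s(\cdot,x')\,dx'\,ds\in\V_I$. For $s\le t/2$, the mean value theorem gives
\begin{equation}\label{gauss}
|\Gamma^I_{t-s}(x-x')-\Gamma^I_t(x)|\lesssim(s+|x'|)\,t^{-\frac{\ell_I+1}2}e^{(|x'|-|x|)/\sqrt t}.
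\end{equation}
The times $s\ge t/2$ contribute $O(e^{-ct})$. Therefore, in $\V_I$,
\[
Pv_t(\cdot,x)=\Gamma_t^I(x)\psi_I+O\big(t^{-\frac{\ell_I+1}2}e^{-|x|/\sqrt t}+e^{-ct}\big).
\]
Choose $\eta'<\eta/4$ so small that $\ip{\la+\rho}{m^+}\le c_1t/2$ for $|m|\le2\eta't$. Combining the last formula with \eqref{perp} and Lemma \ref{decay}, we get for $|m|,|x|\le2\eta't$
\begin{equation}\label{onL}
e^{\ip{\la+\rho}{m^+}}|v_t(m,x)-\Gamma_t^I(x)\psi_I(m)|\lesssim t^{-\frac{\ell_I+1}2}e^{-\frac{|x|}{\sqrt t}-c|m|}+e^{-ct}.
\end{equation}
On this set $\chi_t=1$.

\emph{Step 2: proof of \eqref{pw}.} Define $\Psi_I$ by \eqref{Psi}. Write $y=k'm'e^{Y'}n'$ according to $G=KM_IA_IN_I$, with all factors bounded. Then
\[
ye^H=k'\cdot m'e^{H^I}\cdot e^{Y'+H_I}\cdot n'',\qquad n''=e^{-H}n'e^H\in N_I .
\]
By Lemma \ref{decay},
\begin{equation}\label{Psibd}
|\Psi_I(ye^H)|\lesssim e^{-\ip{\la+\rho}H-c|H^I|}.
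\end{equation}
So outside the ball $|H-2t\la_I|\le\eta't$, the $I$-th term on the left of \eqref{pw} contributes $O(e^{-c(t+|H|)})$. Outside all these balls, the same is true of the term $h_t$, by Lemma \ref{conc}.

Inside the $I$-th ball, $n''$ is at distance $O(e^{-\eta t})$ from the identity. By Proposition \ref{poly}, removing $n''$ from the argument of $h_t$ changes the left side of \eqref{pw} by $O(t^Ne^{-\eta t})$. We then apply \eqref{onL} with $m=m'e^{H^I}$ and $x=Y'+H_I-2t\la_I$, and remove the bounded shift $Y'$ from the Gaussian by \eqref{gauss}. This proves \eqref{pw}.

\emph{Step 3: identification of $\psi_I$.} Let $m\in M_I$ and $a_t=\exp(2t\la_I)$. After multiplication by a scalar, \eqref{abel} at the point $ma_t$ reads
\begin{equation}\label{abel2}
e^{-t\mu_I}h_t^{M_I}(m)=\int_{\overline N_I}\frac{e^{-t\La+\ip{\la+\rho}{2t\la_I}}}{\Gamma_t^I(0)}\,h_t(\bar nma_t)\,d\bar n .
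\end{equation}
The left side tends to $\Pi_I(m)$. By \eqref{pw} with $y=\bar nm$ and $H=2t\la_I$, the integrand tends to $\Psi_I(\bar nm)$.

To dominate it, put $\la'=\la-\frac12\la^I=\frac12(\la+\la_I)\in\fa_+$. For every $J$,
\[
|\la_J|^2-|\la'_J|^2=\tfrac12\ip{\la^I}{\la_J+\la'_J}\ge0,
\]
with equality if and only if $J\supset I$. Hence $\La(\la')=\La$ and $\D(\la')=\{I\}$. Steps 1 and 2 for $\la'$ give
\[
|h_t(g)|\lesssim\Gamma_t^I(0)\,e^{t\La-\ip{\la'+\rho}{g^+}},\qquad g\in G .
\]
We have $\mathsf H(\bar nma_t)=\mathsf H(\bar nm)+2t\la_I$ and $\la'_I=\la_I$. By \eqref{GK}, the integrand in \eqref{abel2} is therefore $O(e^{-\ip{\la'+\rho}{\mathsf H(\bar nm)}})$. This function is integrable over $\overline N_I$, locally uniformly in $m$, as one sees from \eqref{GK} by writing $m\in K_I\exp(\fa)(N_\emptyset\cap M_I)$. This proves \eqref{cfun}. In particular $\psi_I\ne0$.

Finally, let $F$ be compactly supported and $\tau$-spherical on $M_I$. Replacing $\psi_I$ by $\psi_I*F\in\V_I$ turns the integral in \eqref{cfun} into $\Pi_I*F$. By Lemma \ref{decay}, this integral thus maps a subspace of $\V_I$ onto $\V_I$. So it is a bijection of $\V_I$, and $\psi_I$ is unique.
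\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[\textbf{Completion of the proof of Theorem \ref{main}}]
For $p\in[1,2)$ we put $\la=\gamma_p\rho$. Then $p(\la+\rho)=2\rho$, so $e^{-p\ip{\la+\rho}H}J(H)$ is bounded.

(a) The upper bound follows by integrating the two estimates of Proposition \ref{poly}. For the lower bound, take $I\in\D(\la)$ and $\sigma$ with $\mu_\sigma=\mu_I$. Let $0\le\gamma<\gamma_p$ and $E=E_{\sigma,\gamma\rho_I}$. Since $\ip{\rho_I}H\le\ip\rho H$ on $\ca$, \eqref{sph} and \eqref{eis} give
\begin{equation}\label{Enorm}
\|E\|_{p'}\lesssim\|\varphi_{\gamma\rho_I}\|_{p'}\lesssim(\gamma_p-\gamma)^{-N}.
\end{equation}
Also $E*h_t=e^{tz}E$, where $z=\mu_I-(1-\gamma^2)|\rho_I|^2$. Evaluating at the identity and using H\"older's inequality, we get $e^{tz}\lesssim\|E\|_{p'}\|h_t\|_p$. Now take $\gamma=\gamma_p-1/t$.

(b) We have $f*h_t(ke^H)=\int f(x)h_t(x^{-1}ke^H)\,dx$. Integrating \eqref{pw} first in $x$ and then in polar coordinates, we get
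\[
e^{-t\La_p}\|f*h_t-U_t\|_p\lesssim\sum_{I\in\D}t^{-\frac{\ell_I}{2p'}-\frac12}+e^{-ct}.
\]
By \eqref{Psibd}, the terms of $U_t$ are concentrated, up to exponentially small errors, in the disjoint balls $|H-2t\la_I|\le\eta't$. In the $I$-th ball, $J(H)$ is asymptotic to a constant times $e^{2\ip{\rho_I}H}$ times the density of $M_I$ at $H^I$. Moreover $\int(\Gamma_t^I)^p$ is a constant times $t^{-p\ell_I/2p'}$. Hence, with constants $c_I>0$,
\[
e^{-pt\La_p}\|U_t\|_p^p=\sum_{I\in\D}t^{-\frac{p\ell_I}{2p'}}\Big(c_I\int_K\!\int_{M_I}|f*\Psi_I(km)|^p\,dm\,dk+o(1)\Big).
\]
The same computation applies to $h_t$ itself, with $\Psi_I$ in place of $f*\Psi_I$. The double integral is then $\|\psi_I\|_p^p$, which is finite and nonzero. This gives the asymptotics of $\|h_t\|_p$, and (b) follows.

(c) Consider the pairs $(I,\sigma)$ in \eqref{inv} with $\mu_\sigma-|\rho_I|^2=\La_2$. Let $2\beta$ be the least value, among them, of $\ell_I$ plus the order of vanishing of $q_\sigma$ at $0$. Substitute $\xi/\sqrt t$ for $\xi$. By dominated convergence, $t^\beta e^{-t\La_2}h_t$ is $O(\varphi_0)$ and converges locally uniformly to a combination $\Psi$ of some $E_{\sigma,0}$ with positive coefficients. By \eqref{eis}, $\operatorname{tr}\Psi(e)>0$. The first claim follows because $\varphi_0$ vanishes at infinity and lies in $L^p$ for $p>2$. The second follows from $\|f*h_t\|_2^2=\ip{f*h_{2t}}f$.
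\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{spec}}]
The case $p=2$ is \eqref{L2}. By duality we may assume that $1\le p<2$. Let $\mathcal P_\gamma$ be the set in the statement with $\gamma$ in place of $|\gamma_p|$. It is closed and symmetric about the real axis. Each of its parabolic regions is stable under translation to the left. Hence $\C\setminus\mathcal P_\gamma$ is connected.

Take $\zeta=w\rho_I/|\rho_I|$ with $0\le\Re w<\gamma_p|\rho_I|$, or $\zeta=0$ if $I=S$. By \eqref{eis} and \eqref{Enorm}, the rows of $E_{\sigma,\zeta}$ are eigenfunctions in $L^{p'}$, not all zero. Their eigenvalues are dense in $\mathcal P_{\gamma_p}$. So $\mathcal P_{\gamma_p}$ is contained in the spectrum on $L^{p'}$, and hence in the spectrum on $L^p$.

For the converse, let $\gamma>0$, $\la=\gamma\rho$ and $\Phi(H)=\ip{\la+\rho}H$. Consider $\Omega$ on $\B_\Phi$ with its maximal domain. It is closed, and large real numbers lie in its resolvent set. We claim that its spectrum is contained in $\mathcal P_\gamma$. By connectedness, it is enough to show that every boundary point $z$ of the spectrum lies in $\mathcal P_\gamma$.

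Such a point is an approximate eigenvalue. So there are $F_j$ of norm one with $\|F_j*h_t-e^{tz}F_j\|\to0$ for all $t>0$. Lemma \ref{limit} gives $I$ and $v\ne0$ with $\Omega^Iv=zv$, such that $V(Y)=e^{\ip\la Y}v(\cdot\,e^Y)$ is a bounded function with values in $L^2(M_I)$. Since $v=e^{-z}v*H^I_1$, the function $\Omega_IV$ is bounded too. The distributional Fourier transform of $V$ satisfies
\[
\big(\Omega_I+\ip{\la_I-i\xi}{\la_I-i\xi}-|\rho_I|^2-z\big)\widehat V(\xi)=0 .
\]
At a point $\xi$ of the support of $\widehat V$, the operator in parentheses cannot be invertible. Thus
\[
z\in\Sp\Omega_I-|\rho_I|^2+\ip{\la_I-i\xi}{\la_I-i\xi}.
\]
The last term lies in $\{w^2:|\Re w|\le\gamma|\rho_J|\}$ for every $J\subset I$. By \eqref{L2} we get $z\in\mathcal P_\gamma$, which proves the claim.

Now let $z\notin\mathcal P_{\gamma_p}$, and choose $\gamma>\gamma_p$ with $z\notin\mathcal P_\gamma$. By the claim there is $F\in\B_\Phi$ with $(z-\Omega)F=h_1$. By \eqref{sph}, $\int|F|\varphi_{\gamma_p\rho}<\infty$. Herz's criterion shows that
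\[
\mathcal Ru=\int_0^1e^{-zs}u*h_s\,ds+e^{-z}u*F
\]
is bounded on $L^p$. This operator commutes with $\Omega$, and $(z-\Omega)\mathcal Ru=u$. So $z$ is in the resolvent set.
\end{proof}

\section{Examples}\label{ex}

\subsection{Forms on real hyperbolic spaces}
Let $X=\mathbb H^n$ have curvature $-1$, and consider $k$-forms with $1\le k\le n/2$. Then $\mu_\emptyset=k(n-1-k)$. The set $\E_S$ is $\{0\}$ if $2k=n$ and is empty otherwise \cite{Do}. If $2k<n$, no $p$ is resonant and
\[
\|h_t\|_p\sim C_p\,t^{-\frac1{2p'}}\exp\Big(t\Big(k(n-1-k)-\frac{(n-1)^2}{pp'}\Big)\Big),\qquad1\le p<2 .
\]
If $2k=n$, the only resonant exponent is $p_0=2(n-1)/n$. For $1\le p<p_0$ the same formula holds, and the norm grows exponentially. For $p>p_0$, the kernel $h_t$ converges in $L^p$ to the kernel of the projection on square integrable harmonic forms.

\subsection{One-forms on $SL(3,\R)/SO(3)$}
We use the trace form, so that $|\rho|^2=2$. The group $G$ has no discrete series, and $\mu_\emptyset=0$. If $I$ consists of one root, then $|\rho_I|^2=3/2$ and $M_I\cong SL^\pm(2,\R)$. The weights of $SO(2)$ in $\tau$ are $0,\pm1,\pm2$. So only the discrete series of lowest weight $2$ occurs, and $\mu_I=0$.

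For $1<p<2$ the two walls therefore dominate, and
\[
\|h_t\|_p\sim C_p\,t^{-\frac1{2p'}}e^{-\frac{6t}{pp'}}.
\]
On functions the corresponding order is $t^{-1/p'}e^{-8t/pp'}$. On $1$-forms nothing travels in the direction of $\rho$, to leading order.

With $\gamma=\gamma_p$, the two functions $\Psi_I$ have the infinitesimal characters $\pm(\frac{\gamma+1}2,\frac{\gamma-1}2,-\gamma)$. A cubic element $Z$ of the centre of the enveloping algebra takes opposite nonzero values $\pm b$ on them. Let $F$ be a smooth compactly supported $\tau$-spherical approximate identity, and put $f=ZF$. Then $f*\Psi_I$ is close to $b\Psi_I$ on one wall and to $-b\Psi_I$ on the other. By Theorem \ref{main}(b), applied to the rows of $f$, there is no $z\in\C$ for which $\|f*h_t-zh_t\|_p=o(\|h_t\|_p)$. Thus \eqref{NRS} fails on $1$-forms even for $\tau$-spherical data.

\begin{thebibliography}{99}

\bibitem{Ag} Agmon, S. {\em Lectures on exponential decay of solutions of second-order elliptic equations.} Mathematical Notes 29, Princeton University Press, 1982.

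\bibitem{AJ} Anker, J.-Ph., Ji, L. {\em Heat kernel and Green function estimates on noncompact symmetric spaces.} Geom. Funct. Anal. 9 (1999), 1035--1091.

\bibitem{APZ} Anker, J.-Ph., Papageorgiou, E., Zhang, H.-W. {\em Asymptotic behavior of solutions to the heat equation on noncompact symmetric spaces.} J. Funct. Anal. 284 (2023), 109828.

\bibitem{Ba} Bamler, R. H. {\em Stability of symmetric spaces of noncompact type under Ricci flow.} Geom. Funct. Anal. 25 (2015), 342--416.

\bibitem{Cam} Camporesi, R. {\em The spherical transform for homogeneous vector bundles over Riemannian symmetric spaces.} J. Lie Theory 7 (1997), 29--60.

\bibitem{CGM} Ca\~nizo, J. A., G\'arriz, A., Mar\'in, D. A. {\em Sharp asymptotic behaviour of symmetric and non-symmetric solutions of the heat equation in the hyperbolic space.} arXiv:2604.13669.

\bibitem{Car} Carron, G. {\em Estim\'ees des noyaux de Green et de la chaleur sur les espaces sym\'etriques.} Anal. PDE 3 (2010), 197--205.

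\bibitem{CL} Charalambous, N., Lu, Z. {\em $L^p$-spectral theory for the Laplacian on forms.} arXiv preprint, 2024.

\bibitem{Do} Donnelly, H. {\em The differential form spectrum of hyperbolic space.} Manuscripta Math. 33 (1981), 365--385.

\bibitem{GV} Gangolli, R., Varadarajan, V. S. {\em Harmonic analysis of spherical functions on real reductive groups.} Springer, 1988.

\bibitem{HC1} Harish-Chandra. {\em Harmonic analysis on real reductive groups I. The theory of the constant term.} J. Funct. Anal. 19 (1975), 104--204.

\bibitem{HC3} Harish-Chandra. {\em Harmonic analysis on real reductive groups III. The Maass--Selberg relations and the Plancherel formula.} Ann. of Math. 104 (1976), 117--201.

\bibitem{He} Helgason, S. {\em Groups and geometric analysis.} American Mathematical Society, 2000.

\bibitem{Her} Herz, C. {\em Problems of extrapolation and spectral synthesis on groups.} Lecture Notes in Math. 266, Springer, 1972, 157--166.

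\bibitem{HSU} Hess, H., Schrader, R., Uhlenbrock, D. A. {\em Domination of semigroups and generalization of Kato's inequality.} Duke Math. J. 44 (1977), 893--904.

\bibitem{LS} Last, Y., Simon, B. {\em The essential spectrum of Schr\"odinger, Jacobi, and CMV operators.} J. Anal. Math. 98 (2006), 183--220.

\bibitem{LM} Lohou\'e, N., Mehdi, S. {\em Estimates for the heat kernel on differential forms on Riemannian symmetric spaces and applications.} Asian J. Math. 14 (2010), 529--580.

\bibitem{MV} Mazzeo, R., Vasy, A. {\em Analytic continuation of the resolvent of the Laplacian on symmetric spaces of noncompact type.} J. Funct. Anal. 228 (2005), 311--368.

\bibitem{NRS} Naik, M., Ray, S. K., Sarkar, J. {\em $L^p$-asymptotic behaviour of solutions of the heat equation on Riemannian symmetric spaces of noncompact type.} arXiv preprint, 2024.

\bibitem{Ol} Olbrich, M. {\em $L^2$-invariants of locally symmetric spaces.} Doc. Math. 7 (2002), 219--237.

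\bibitem{Pa} Papageorgiou, E. {\em $L^p$ asymptotics for the heat equation on symmetric spaces for non-symmetric solutions.} Int. Math. Res. Not. 2025, no. 7, rnaf074.

\bibitem{SST} Shen, S., Song, Y., Tang, X. {\em Heat kernel, large-time behavior, and representation theory.} arXiv:2503.00554.

\bibitem{Ta} Taylor, M. E. {\em $L^p$-estimates on functions of the Laplace operator.} Duke Math. J. 58 (1989), 773--793.

\bibitem{Va1} V\'azquez, J. L. {\em Asymptotic behaviour methods for the heat equation. Convergence to the Gaussian.} arXiv:1706.10034.

\bibitem{Va2} V\'azquez, J. L. {\em Asymptotic behaviour for the heat equation in hyperbolic space.} Comm. Anal. Geom. 30 (2022), 2123--2156.

\end{thebibliography}
\end{document}
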